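\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb{C}}\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BD}{\mathbb{D}}\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CC}{\mathcal{C}}\newcommand{\CX}{\mathcal{X}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CM}{\mathcal{M}}\newcommand{\CE}{\mathcal{E}}
\newcommand{\Mbar}{\overline{M}}\newcommand{\ff}{\mathsf{f}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}\newcommand{\vir}{\mathrm{vir}}

\title{Curves of minimal degree on hyperk\"ahler 4-folds of $K3^{[2]}$-type}
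\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that on a general polarized hyperk\"ahler $4$-fold of $K3^{[2]}$-type, of any degree, all but finitely many curves in the minimal class are smooth of genus $0$ or $1$, and that these move in families of the expected dimensions. In particular the number of genus $2$ curves of minimal degree is finite, as the $4$-dimensional Yau-Zaslow formula of Cao, Oberdieck and Toda requires. We deduce that their genus $1$ Gopakumar-Vafa class is the class of the surface swept out by elliptic curves.

The proof is by degeneration to a Lagrangian fibration. The main tool is a formal deformation of its action coordinates.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Ideal geometry}
Let $(X,H)$ be a polarized hyperk\"ahler $4$-fold of $K3^{[2]}$-type. The \emph{minimal class} $\beta\in H_2(X,\BZ)$ is the primitive class which is a positive multiple of the dual of $H$ under the Beauville-Bogomolov-Fujiki form. For general $(X,H)$, every effective cycle in class $\beta$ is an integral curve. Curves of genus $g$ in this class have expected dimension $2-g$.

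Following the method of Klemm and Pandharipande \cite{KP}, Cao, Oberdieck and Toda \cite{COT} defined Gopakumar-Vafa invariants $n_{0,\beta}$, $n_{1,\beta}$, $n_{2,\beta}$ by computing in an `ideal' geometry. In that geometry the rational and elliptic curves move in dimensions $2$ and $1$ and are smooth with finitely many exceptions, there are finitely many curves of genus $2$, and there are none of higher genus. They expect a very general $X$ to be ideal. This is what allows their quasi-Jacobi form for $n_{2,\beta}$ to be read as an analogue of the Yau-Zaslow formula.

Gromov-Witten theory cannot decide such a question. Like Clemens' conjecture for the quintic, it concerns the actual dimension of spaces of curves of unbounded degree in a family of varieties of fixed dimension. Rational curves in class $\beta$ are known to have the expected dimension \cite[\S1.1]{OSY}. The corresponding statement for elliptic curves is a conjecture of Nesterov and Oberdieck \cite[Conj.~1.1]{NO}. The whole geometry is known for the Fano variety of lines of a cubic $4$-fold \cite{OSY,NO}, where the curves are twisted cubics or plane cubics. We know of no earlier finiteness result in genus $g\geqslant2$ which applies in arbitrary degree.

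\subsection{A finiteness theorem}
We show that the curves on $X$ behave as predicted outside a finite set.

\begin{thm}\label{main}
Let $(X,H)$ be a general polarized hyperk\"ahler $4$-fold of $K3^{[2]}$-type, of any degree and divisibility, and let $\beta$ be its minimal class.
\begin{enumerate}
\item[(i)] All but finitely many curves in class $\beta$ are smooth of genus $0$ or $1$. In particular, only finitely many have genus at least $2$.
\item[(ii)] Any given elliptic curve is isomorphic to only finitely many curves in class $\beta$.
\end{enumerate}
\end{thm}

Call the finitely many curves excluded in (i) \emph{exceptional}. By (ii), elliptic curves move in dimension at most $1$, and the reduced obstruction theory gives the opposite inequality. So the Chow variety of $X$ in class $\beta$ consists of a surface of smooth rational curves, a curve (possibly empty) of smooth elliptic curves, and the exceptional points.

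The theorem stops short of the full ideal geometry. We do not prove that the exceptional curves are all nodal rational or smooth of genus $2$. In particular we do not exclude isolated curves of genus at least $3$, and we do not identify the number of genus $2$ curves with $n_{2,\beta}$.

\subsection{Gopakumar-Vafa invariants}
The genus $1$ Gopakumar-Vafa class of \cite{COT} is
\[
n_{1,\beta}=\ev_{*}[\Mbar_{1,1}(X,\beta)]^{\vir}+\tfrac1{24}\ev_{1*}\big(\ev_2^*c_2(X)\cap[\Mbar_{0,2}(X,\beta)]^{\vir}\big),
\]
where the virtual classes are reduced. A finite set of curves does not affect the class of a surface, so Theorem \ref{main} confirms its predicted meaning.

\begin{cor}\label{cor}\emph{(\S\ref{sec:cor})}
Let $(X,H)$ be general and let $\CE$ be the universal curve over the scheme of smooth elliptic curves in class $\beta$. Then $n_{1,\beta}=\ev_*[\CE]$. In particular, $n_{1,\beta}$ is the class of an effective integral cycle.
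\end{cor}

\subsection{Strategy of the proof}
We degenerate $X$ to a Lagrangian fibration $\pi:X_0\to\p^2$ over which $\beta$ has degree one. A curve degenerates to a section over a line $\ell\subset\p^2$, with tails in the fibers. The tails which exist on $X_0$ have large genus and many moduli, and we must decide which of them deform.

Although $\pi$ does not deform, its action coordinates do, as multivalued formal functions (Proposition \ref{periods}). These functions bound the genus of the tails. For all but countably many lines $\ell$, we find that the nearby curve is smooth of genus at most $1$ (Theorem \ref{local}). The delicate case is a line tangent to the discriminant, where hyperelliptic tails of any genus have to be ruled out. Finally, if exceptional curves moved in a family, the limit line would be constant. The family would then sweep out a surface whose class is not a Hodge class.

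The model for the degeneration is the use of elliptic $K3$ surfaces by Bryan and Leung \cite{BL} and Chen \cite{Chen}. Bounding the genus of a tail by contracting it to a singularity is a familiar idea for ghost components, see e.g.\ \cite{RS}. The hyperelliptic tails are the tangential covers of Treibich and Verdier \cite{TV}. Testing $c_2(X)$ against a Lagrangian fiber goes back at least to Ottem \cite{Ot}.

\subsection*{Notation and convention}
We work over $\BC$. `General' means in a dense Zariski open subset of the moduli space. This space is irreducible once $(\beta,\beta)$ is fixed, and $(\beta,\beta)$ lies in $2\BZ$ or $2\BZ-\frac12$ according as $H$ has divisibility $1$ or $2$ \cite{Ap,DM}. `Countable' includes finite.

\section{Pencils of genus two curves}
\subsection{Setting}\label{setting}
Let $S$ be the double cover of a projective plane branched along a very general sextic $Q=0$. Let $H_S$ generate $\Pic(S)$, and let $B=|H_S|$ be the dual plane. The curves $C_b$, $b\in B$, are integral of arithmetic genus $2$. The discriminant $\Delta\subset B$ is the dual of the sextic. Over its smooth points $C_b$ has one node, and over its finitely many singular points $C_b$ has two nodes or one cusp.

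For $\chi\in\{0,-1\}$ let $X_0$ be the moduli space of stable sheaves on $S$ with Mukai vector $v=(0,H_S,\chi)$. It is of $K3^{[2]}$-type with $H^2(X_0,\BZ)=v^\perp$ \cite{Yo}. The support map $\pi:X_0\to B$ is a Lagrangian fibration whose fiber $F_b$ is a compactified Jacobian of $C_b$. The class $\ff=\pi^*c_1(\CO_B(1))$ corresponds up to sign to $(0,0,1)$. So the Mukai vector $\pm(1,0,m)$ defines a class $\beta\in H_2(X_0,\BZ)$ with
\begin{equation}\label{beta}
\ff\cdot\beta=1,\qquad(\beta,\beta)=-2m-\chi^2/2 .
\end{equation}
Every value of $(\beta,\beta)$ in Theorem \ref{main} occurs in this way.

Let $J_b$ be the generalized Jacobian of $C_b$. The Abel map gives $\Pic^0(F_b)\cong J_b$ \cite{EGK}. The sheaves $R^i\pi_*\CO$ are locally free \cite{Ma}, and $R^1\pi_*\CO\cong\Omega_B$. Thus
\[
\Lambda_b:=H^1(F_b,\BZ)\ \subset\ H^1(F_b,\CO)=H^0(\omega_{C_b})^\vee=T_b^*B,
\]
and $\lambda\in\Lambda_b$ acts on differentials as integration over a cycle in the smooth locus of $C_b$.

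Suppose $C_b$ has one node. Then $J_b$ is an extension of an elliptic curve $E$ by $\BC^*$, classified by some $L\in\Pic^0(E)$. The fiber $F_b$ is obtained from $\p(\CO\oplus L)\to E$ by gluing the two distinguished sections via a translation \cite{OS}, and $\pi$ has the local form $(xy,s)$ along the double curve. We write $\gamma\in\Lambda_b$ for the loop around the node. It spans the Lie algebra of $\BC^*$, which is the conormal line of $\Delta$.

A line $\ell\subset B$ is the pencil of lines through a point $e$ of the original plane. For $b\in\ell$, the direction $T_b\ell$ is spanned by the differential $\omega$ on $C_b$ vanishing over $e$.

\begin{defi}
The point $b\in\ell$ is \emph{resonant} if $\omega^\perp\subset T_b^*B$ is the Lie algebra of a connected algebraic subgroup of $J_b$. We then write $E_b$ for the quotient of $J_b$ by this subgroup. We call $b$ a \emph{tangent point} if $C_b$ has a single node and this node lies over $e$.
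\end{defi}

If $C_b$ is smooth, $b$ is resonant exactly when $\Lambda_b\cap\omega^\perp$ has rank $2$. A tangent point is resonant with $E_b=E$, and there $\ell$ meets $\Delta$ with multiplicity exactly $2$.

\subsection{Tangential covers}
Let $E$ be an elliptic curve. A \emph{hyperelliptic tangential cover} of $E$ consists of a smooth hyperelliptic curve $\Sigma$ of genus at least $2$, a Weierstrass point $P$, and a nonconstant map $\varphi:\Sigma\to E$ with $\varphi(P)=0$, such that every class in $\varphi^*H^1(E,\BC)$ is represented by a section of $\omega_\Sigma(2P)$.

For a lattice $\Lambda'\subset\BC$, let $\zeta$ be its Weierstrass zeta function, and let $\eta$ be the quasi-period map, extended linearly to $\Lambda'\otimes\BQ$.

\begin{defi}\label{special}
A pair $(E,L)$ with $L\in\Pic^0(E)$ is \emph{special} if one of the following holds.
\begin{enumerate}
\item[(a)] $L$ is torsion.
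\item[(b)] For some hyperelliptic tangential cover and some $x\in\Sigma$, the class $\varphi^*L$ lies in the subgroup generated by $x-P$ and the $y-P$ with $y\in\varphi^{-1}(E[2])$.
\item[(c)] For some $\BC/\Lambda'$ isogenous to $E$ and some $z\in(\Lambda'\otimes\BQ)\setminus\frac12\Lambda'$, we have $\zeta(z)=\eta(z)$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:special}
The special pairs lie in a countable union of curves in the moduli space of pairs $(E,L)$.
\end{lem}
\begin{proof}
Case (a) is clear. In (c), for fixed rational coordinates of $z$, the function $\zeta(z)-\eta(z)$ is a nonzero Eisenstein series of weight one \cite{He}. So only countably many $E$ occur.

Condition (b) defines a countable union of constructible sets. It suffices to show that a fixed $E$ admits only countably many such $L$. The covers are rigid by \cite{TV}; we recall why. In a family of covers of $E$, let $z$ be the multivalued function $\varphi$, and let $G$ be a primitive of a section of $\omega_\Sigma(2P)$ with a double pole and with a fixed class in $\varphi^*H^1(E,\BC)$. Normalize both to be odd near $P$. Their periods are constant in the family. Hence $\dot z\,dG-\dot G\,dz$ is a single-valued form, independent of the local lift used to differentiate. It has at most a simple pole at $P$ and no other pole, so it is holomorphic. It is invariant under the hyperelliptic involution, so it vanishes. Therefore the image of $(z,G)$ in $\BC^2$ modulo periods does not move. This map is birational onto its image, because $G$ has a single simple pole. So the family is trivial.

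Now fix a cover. For $r\neq0$ the irreducible curve $\{r(x-P):x\in\Sigma\}$ generates the Jacobian of $\Sigma$, which has dimension at least $2$. It thus meets each translate of $\varphi^*\Pic^0(E)$ in a finite set. The claim follows.
\end{proof}

\subsection{Good lines}
Let $s$ be a coordinate on $\ell$ centered at $b$, and let $\omega_s$ be the differential corresponding to $\partial/\partial s$. Write $\Pi(s)$ for the period functional $\lambda\mapsto\int_\lambda\omega_s$ on $\Lambda_b$.

\begin{defi}
A line $\ell\subset B$ is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] For every $b\in\ell$, the group $\Pi(0)(\Lambda_b)\subset\BC$ has rank at least $2$.
\item[(G2)] There is at most one resonant point on $\ell$.
\item[(G3)] If $b$ is resonant and $C_b$ is smooth, then $\Pi'(0)$ and $\Pi''(0)$ are linearly independent on $K=\Lambda_b\cap\omega^\perp$.
\item[(G4)] If $b$ is resonant and $C_b$ is singular, then $b$ is a tangent point and $(E,L)$ is not special.
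\end{enumerate}
\end{defi}

\begin{prop}\label{good}
For a suitable sextic $Q$ the following hold.
\begin{enumerate}
\item[(i)] All but countably many lines are good.
\item[(ii)] Every line has only countably many resonant points.
\item[(iii)] For every elliptic curve $E_0$, only countably many good lines have a resonant point with $E_b$ isogenous to $E_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the following dimension count. Consider countably many analytic conditions on $Q$ and on $d$ further parameters. If they have codimension $d$, then for almost all $Q$ they have countably many solutions. If they have larger codimension, they have none.

\emph{Singular members.} Every genus $2$ curve with one node occurs for some $Q$. By Lemma \ref{lem:special}, for almost all $Q$ only countably many $b\in\Delta$ give a special pair, and $j(E)$ is nonconstant along $\Delta$. Discard the tangent lines at these points. If $L$ is not torsion, $\BC^*$ is the only one-dimensional connected subgroup of $J_b$, so $b$ is resonant only as a tangent point. For each of the countably many other $b\in\Delta$, discard the lines on which $b$ is resonant, and, if $b$ is singular on $\Delta$, the lines for which $\omega^\perp\cap\Lambda_b\neq0$. These are countable in number. Now (G4) holds. So does (G1), since $\Lambda_b\cap\omega^\perp$ has rank at most $2$, and rank $2$ forces an elliptic subgroup of $J_b$ with Lie algebra $\omega^\perp$.

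\emph{Smooth members.} Choose affine coordinates $(x,s)$ in which the pencil is $s=\mathrm{const}$. Then $S$ is given by
\[
y^2=Q(x,s)=\textstyle\sum_i s^iQ_i(x),\qquad\deg Q_i\leqslant6-i,
\]
and $\omega_s=dx/y$ up to a constant. If $C_0$ is smooth, the forms $g(x)\,dx/y^3$ with $\deg g\leqslant4$ span $H^1(C_0,\BC)$. Indeed, they are of the second kind and form a space of dimension $5$. The exact ones are the $d(h/y)$ with $h$ a polynomial and $\deg(h'Q_0-\frac12hQ_0')\leqslant4$, and comparing leading terms shows that these have dimension at most $1$.

Varying $Q$ by $s^ig(x)$ for $i\leqslant2$, we see that $Q\mapsto(\Pi(0),\Pi'(0),\Pi''(0))$ is a submersion. Varying by $sg(x)$ and $(1-s)g(x)$ gives the same for the periods of two smooth members. These variations preserve the condition $Q(e)=0$. For a fixed rank $2$ lattice $K$, resonance is the codimension $2$ condition $\Pi(0)|_K=0$. We obtain the following table.
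\[
\begin{array}{l|c|c}
\text{condition}&\text{parameters}&\text{codimension}\\\hline
\text{two smooth resonant members}&4&4\\
Q(e)=0\text{ and a smooth resonant member}&3&3\\
\text{failure of (G3)}&3&3\\
\Pi(0)|_K=\Pi'(0)|_K=0&3&4
\end{array}
\]
The first three rows give (i). By the last row, the zeros of $\Pi|_K$ on any line are isolated, which gives (ii).

For (iii) only smooth members with $Q(e)\ne0$ remain. Consider the local period map $(e,b)\mapsto[\Pi(0)]\in\p^3$ on the threefold of flags. Moving $e$ varies $\omega$ within $H^{1,0}$. Moving the line $s=0$ varies $Q_0$ by $Q_1$ and $xQ_1$. The pairing of $g\,dx/y^3$ with $x^i dx/y$ is a constant times $\sum_r g(r)r^i/Q_0'(r)^2$, summed over the roots of $Q_0$. So the period map is ramified exactly when
\[
m_0m_2=m_1^2,\qquad m_i=\textstyle\sum_r Q_1(r)\,r^i/Q_0'(r)^2 .
\]
This is a nontrivial condition on $Q_1$. Hence only countably many resonant flags are ramified. At a resonant flag, the isogeny class of $E_b$ confines $[\Pi(0)]$ to a countable set. This proves (iii).
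\end{proof}

We fix such a sextic from now on.

\section{Deformation of the Lagrangian fibration}
\subsection{Period functions}
Let $\CX\to\BD$ be a deformation of $X_0$ over a disc with coordinate $t$, such that $\CO_B(1)$ pulled back to $X_0$ does not extend to first order. Let $\widehat\CO$ be the $t$-adic completion of $\CO_\CX$, a sheaf on $X_0$. Fix $b\in B$ and a small ball $B^\circ$ around it. Put $U=\pi^{-1}(B^\circ)$, so that $H^1(U,\BZ)=\Lambda_b$.

The sequence $0\to\CO\to\widehat\CO/t^2\to\CO\to0$ gives connecting maps
\[
\delta:R^i\pi_*\CO\to R^{i+1}\pi_*\CO .
\]
They satisfy the Leibniz rule, and $\delta^2=0$ because the deformation extends to second order. For $i=0$ we obtain a derivation $\CO_B\to\Omega_B$. Since $\operatorname{End}(\Omega_B)=\BC$, it is a constant multiple of $d$. The constant is nonzero: otherwise $\pi_*(\widehat\CO/t^2)$ would be a first order deformation of $\p^2$, and $\pi^*\CO_B(1)$ would extend. After rescaling $t$, we have $\delta=d$ on functions.

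\begin{prop}\label{periods}
For every $\lambda\in\Lambda_b$ there is a multivalued section $A_\lambda$ of $\widehat\CO$ on $U$ with periods $t\lambda$. Modulo $t$ it is the pullback of a function $a_\lambda$ on $B^\circ$, and $da_\lambda$ is the image of $\lambda$ in $H^1(U,\CO)=\Omega_B(B^\circ)$.
\end{prop}
\begin{proof}
Let $z_1,z_2$ be coordinates on $B^\circ$. The class $\delta z_1\cup\delta z_2$ is nonzero on each smooth fiber. By the Leibniz rule, a class in $H^1(U,\CO)$ killed by $\delta$ is therefore a closed $1$-form, and hence lies in the image of $\delta$.

Represent $\lambda$ by an integral cocycle $\lambda_{ij}$ on a fine Stein cover. We look for sections $A_i$ with $A_i-A_j=t\lambda_{ij}$. Suppose that
\[
A_i-A_j-t\lambda_{ij}=t^N\xi_{ij},
\]
starting with $N=1$ and $A_i=0$. Then $\xi$ is a cocycle in $\widehat\CO$, so its class modulo $t$ is killed by $\delta$. This class equals $\delta g$ for a function $g$ on $B^\circ$. So $g$ has local lifts with $g_i-g_j\equiv t\xi_{ij}$ modulo $t^2$. Replacing $A_i$ by $A_i-t^{N-1}g_i$ increases $N$. The process converges $t$-adically, and its first step gives the formula for $da_\lambda$.
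\end{proof}

On a line through $b$ we thus have $\frac{d}{ds}a_\lambda=\Pi(s)(\lambda)$.

\subsection{The critical locus}\label{critical}
Suppose that $C_b$ has one node and that $L$ is nontrivial. The class $\gamma$ defines an infinite cyclic cover $\widetilde U\to U$. The preimage of $F_b$ is a chain $\widetilde F=\bigcup_{j\in\BZ}F^j$ of copies of $\p(\CO\oplus L)$. The rulings glue to a map
\[
\varphi:\widetilde F\to E
\]
with simply connected fibers, which identifies $H^1(E,\BZ)$ with $\Lambda_b/\BZ\gamma$. Likewise the preimage of $\Delta$ is a chain of divisors $D_j\supset F^j$. The function $A_\gamma$ is single-valued on $\widetilde U$, and we normalize it so that $a_\gamma$ is an equation of $\Delta$.

\begin{lem}\label{divisors}
There are constants $c_j\in\BC[[t]]$, with $c_j-c_{j'}=\pm(j-j')t$, and an effective formal divisor $Z$ on $\widetilde U$ supported in $\bigcup_j\{A_\gamma=c_j\}$, such that on any prescribed finite part of $\widetilde F$ the line bundle $\CO(Z)$ restricts on each $F^i$ to $\varphi^*L^{\pm1}$.
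\end{lem}
\begin{proof}
The surface $\Gamma=D_{-1}\cap D_0$ is an elliptic fibration over a disc in $\Delta$. On each fiber its normal bundle is a sum of two nontrivial line bundles of degree zero. So the normal and conormal bundles have no cohomology, and $\Gamma$ extends to a formal family $\Gamma_t$ over $\BC[[t]]$.

Every function on $\Gamma_t$ lies in $\BC[[t]]$. Indeed, its lowest nonconstant coefficient would be the restriction of a function $g$ on $B^\circ$ with $\delta g=dg$ vanishing in $H^1(\CO)$ of each fiber of $\Gamma$. The kernel of $H^1(F_b,\CO)\to H^1(E,\CO)$ is the conormal line of $\Delta$, and similarly at nearby points. So $g|_\Delta$ would be constant.

Let $c_0$ be the value of $A_\gamma$ on $\Gamma_t$. Along $\Gamma_t$ the relative differential $dA_\gamma$ is a section of the conormal bundle, hence zero. The normal Hessian is nondegenerate, so the Morse lemma gives $A_\gamma-c_0=xy$ locally along $\Gamma$, with $x,y$ reducing to equations of $D_0,D_{-1}$. Away from $\Gamma$ the two halves of the chain are disjoint. Therefore the divisor $A_\gamma=c_0$ has a summand $Z_0$ reducing to $\sum_{i\geqslant0}D_i$.

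Deck transformations shift $A_\gamma$ by multiples of $t$ and give $c_j$ and $Z_j$. Put $Z=\sum_{|j|\leqslant N}Z_j$. Since $\sum_i D_i$ is principal, for $|i|<N$ we get
\[
\CO(Z)|_{F^i}=\CO(D_{i+1}-D_{i-1})|_{F^i}.
\]
This is the difference of the two distinguished sections of $F^i$, which is $\varphi^*L^{\pm1}$.
\end{proof}

\section{Limits of curves}
\subsection{Setting}
An \emph{arc} is a family of curves $\CC$ over a disc with coordinate $\tau$, smooth and connected for $\tau\neq0$, with a map $u:\CC\to\CX$ over $t=\tau^k$ which has class $\beta$ on the fibers. After base change and blowing up, we may assume that $\CC$ is a smooth surface, that $\CC_0$ is nodal with smooth components, and that any given finite set of sections is disjoint.

By \eqref{beta}, exactly one component $R\subset\CC_0$ is not contracted by $\pi\circ u$. It maps isomorphically onto a line $\ell\subset B$, the \emph{limit line}. The connected components of the closure of $\CC_0\setminus R$ are the \emph{tails}. Each tail $V$ meets $R$ in one point and maps to one fiber $F_b$, and different tails lie over different points. The genus of the arc is the sum of the $p_a(V)$.

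\begin{thm}\label{local}
Suppose the limit line is good. Then for small $\tau\neq0$ the curve $\CC_\tau$ has genus at most $1$ and $u$ embeds it. If the genus is $1$, then $\ell$ has a resonant point $b$, and $j(\CC_\tau)$ tends to the $j$-invariant of a curve isogenous to $E_b$.
\end{thm}

We pull back the $A_\lambda$ to $\CC$ near a tail $V$ without changing notation. If $u$ fails to embed $\CC_\tau$, then after base change one of two things happens. Either there is a section $p$ along which $du$ vanishes on the fibers, and then so do all $dA_\lambda$. Or there are sections $p\neq p'$ with $u(p)=u(p')$. As $u$ embeds $R$, these sections specialize into a single tail $V$. In the second case, a path in $V$ between them maps to a loop $c$ in $F_b$, and continuation along it gives
\begin{equation}\label{loop}
A_\lambda(p')-A_\lambda(p)=t\,\lambda(c).
\end{equation}

\subsection{Functions on tails}
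\begin{lem}\label{contract}
Let $T$ be a connected union of components of $\CC_0$ which meets the rest of $\CC_0$ in a single point $x$, lying on a component $Y$. Let $\CA$ be the ring of functions on the completion of $\CC$ along $T$. Then $\CA/\tau$ is a subring of $\widehat\CO_{Y,x}$ of colength $p_a(T)$.

If $f_1,\dots,f_r\in\CA$ generate this subring topologically, they embed the part of the generic fiber which specializes into $T$. In particular, if some $f\in\CA$ restricts to a coordinate on $Y$ at $x$, then $p_a(T)=0$ and $\CA=\BC[[\tau,f]]$.
\end{lem}
\begin{proof}
The curve $T$ is negative definite, so it contracts to a normal surface singularity with complete local ring $\CA$. The group $M=H^1(\CO)$ of the completion has finite length. Multiplication by $\tau$ gives an exact sequence
\[
0\to\CA/\tau\to\widehat\CO_{Y,x}\to M\xrightarrow{\ \tau\ }M\to H^1(T,\CO_T)\to0 ,
\]
and the colength follows. By Nakayama's lemma, $\tau$ and the $f_i$ generate $\CA$ topologically. The contraction is an isomorphism away from $T$, which gives the rest.
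\end{proof}

For a tail $V$ over $b$, let $\rho:T_b^*B=H^1(F_b,\CO)\to H^1(V,\CO_V)$ be the pullback. The next lemma holds for every line.

\begin{lem}\label{rankone}
The map $\rho$ vanishes on $\omega^\perp$. If $\rho\neq0$, then $b$ is resonant.
\end{lem}
\begin{proof}
Choose coordinates $s,g$ on $B^\circ$ with $\ell=\{g=0\}$. They pull back to sections of $\CO_\CC/t$ near $V$. Every function on $\CC_0$ near $V$ is a power series in $s$. By induction on $j\leqslant k$, every section of $\CO_\CC/\tau^j$ near $V$ is a power series in $s$ and $\tau$. Since $g$ vanishes on $\CC_0$, we get $g=\tau\Phi(s,\tau)$ in $\CO_\CC/t$.

The connecting map of $0\to\CO_\CC/t\to\CO_\CC/t^2\to\CO_\CC/t\to0$ is a $\BC[\tau]$-linear derivation, compatible with $\delta$. So $u^*\delta g=\tau\,\Phi_s\cdot u^*\delta s$, which vanishes on $V$. Thus $\rho(dg)=0$. If $\rho\neq0$, then $\omega^\perp$ is the Lie algebra of the kernel of $\Pic^0(F_b)\to\Pic^0(V)$.
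\end{proof}

As $H^1(V,\BZ)$ injects into $H^1(V,\CO_V)$, the function $A_\lambda$ is single-valued near $V$ whenever $\rho(\lambda)=0$.

\subsection{Proof of Theorem \ref{local}: transversal cases}
By (G2) and Lemma \ref{rankone}, at most one tail has $\rho\neq0$. It suffices to show the following for each tail: the map $u$ embeds the part of $\CC_\tau$ near $V$, and $p_a(V)$ is $0$ if $\rho=0$ and $1$ if $\rho\neq0$. In the latter case $\Pic^0(V)$ is isogenous to $E_b$, which gives the claim on $j$-invariants.

\emph{Case $\rho=0$.} All $A_\lambda$ are single-valued. By (G1) some $a_\mu$ is a coordinate on $\ell$. By Lemma \ref{contract}, $p_a(V)=0$, the map $u$ is an immersion, and every $A_\lambda$ is a power series in $\tau$ and $A_\mu$. For sections $p\neq p'$ specializing into $V$ we get
\[
A_\lambda(p')-A_\lambda(p)=\Big(\frac{a_\lambda'(0)}{a_\mu'(0)}+O(\tau)\Big)\big(A_\mu(p')-A_\mu(p)\big),
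\]
with the last factor nonzero. If $u(p)=u(p')$, then \eqref{loop} shows that all the ratios $a_\lambda'(0)/a_\mu'(0)$ are rational. This contradicts (G1).

\emph{Case $\rho\neq0$ and $C_b$ smooth.} The $A_\lambda$ with $\lambda\in K$ are single-valued. By (G3), two linear combinations of them, minus constants, vanish on $R$ to orders exactly $2$ and $3$. So $p_a(V)\leqslant1$ by Lemma \ref{contract}. Equality holds since $\rho\neq0$, and these two functions embed the generic fiber near $V$. In particular $u$ is an immersion. The image $u(V)$ lies in a translate of the elliptic curve in $F_b$ on which $K$ vanishes. Hence $\lambda(c)=0$ in \eqref{loop} for $\lambda\in K$, and $u$ is injective.

\subsection{Proof of Theorem \ref{local}: tangent points}
By (G4) it remains to treat a tail with $\rho\neq0$ over a tangent point, where $(E,L)$ is not special. Here $\ker\rho=\BC\gamma$. So $V$ lifts to $\widetilde F$, and $\varphi$ is nonconstant on some component $\Sigma\subset V$. Choose a section $q$ of $\CC$ through a general point of $\Sigma$. Put
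\[
A=A_\gamma-A_\gamma(q),\qquad G=G_\mu=A_\mu-A_\mu(q)\quad\text{for }\mu\in\Lambda_b\setminus\BZ\gamma .
\]
On $R$, the functions $G$ and $A$ vanish at the node to orders $1$ and $2$. The branches of $G$ differ by multiples of $t$.

\medskip\noindent\textbf{Step 1: The function $G$.}
For $Y=R$ or a component $Y\subset V$, let $v_Y=\min(k,\ord_YG)$ and $G_Y=\tau^{-v_Y}G|_Y$. If $v_Y<k$, then $G_Y$ is a nonzero meromorphic function. If $v_Y=k$, it is multivalued with periods $\mu$. In both cases it is regular away from the nodes, and has order at least $v_{Y'}-v_Y$ at a node joining $Y$ to $Y'$. For $Y\subset V$ put
\[
\epsilon_Y=\textstyle\sum_{\text{nodes on }Y}(v_Y-v_{Y'}).
\]
Then $\epsilon_Y\geqslant0$. This is clear if $v_Y=k$, and otherwise holds because $\operatorname{div}G_Y$ has degree zero. In the latter case, $\epsilon_Y=0$ forces $G_Y$ to have exactly the stated orders at the nodes and no other zeros.

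Let $Y_1$ be the component meeting $R$. We have $v_R=0$ and $v_{Y_1}=1$, because $G$ vanishes on $V$ and has a simple zero on $R$. So $\sum\epsilon_Y=1$. The differences of $v$ therefore form an integral flow of strength one on the dual graph, without oriented cycles. It is carried by a single path $R=Y_0,Y_1,\dots,Y_r$, with $v_{Y_i}=i$. As $v$ is constant along all other edges, the edges of this path are disconnecting.

If $v_\Sigma<k$, then $G_\Sigma$ vanishes at $q$. So $\epsilon_\Sigma=1$ and $G_\Sigma$ has a single simple pole, which is impossible in positive genus. Hence $v_\Sigma=r=k$. On a component $Y\neq Y_k$ with $v_Y=k$, the form $dG_Y$ is holomorphic with integral periods. It is thus zero, and $\varphi$ is constant on $Y$. It follows that $\Sigma=Y_k$, and that the only pole of $G_\Sigma$ is a simple one at the node $P=Y_{k-1}\cap\Sigma$. For $0<i<k$, the function $G_{Y_i}$ is an isomorphism $Y_i\to\p^1$ taking the two nodes of the path to $\infty$ and $0$.

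The path does not depend on $\mu$, since it joins $R$ to $\Sigma$ by disconnecting edges. Call the connected components of the closure of $V\setminus\bigcup Y_i$ \emph{twigs}. Each twig meets exactly one $Y_i$.

\medskip\noindent\textbf{Step 2: The function $A$.}
Repeat the argument with $m_Y=\ord_YA$. The corresponding numbers $\epsilon'_Y$ are nonnegative, with sum $m_{Y_1}\leqslant2$. The increment $m_{Y_i}-m_{Y_{i-1}}$ is the sum of the $\epsilon'_Y$ beyond the $i$-th edge. By the minimum principle, $m\geqslant m_{Y_i}$ on each twig at $Y_i$.

Thus $A_\Sigma=\tau^{-m_\Sigma}A|_\Sigma$ has its only pole at $P$, of order at most $2$. It is nonconstant because it vanishes at $q$. So the order is exactly $2$. Consequently $m_{Y_i}=2i$ for all $i$, and $\epsilon'$ vanishes outside $\Sigma$ and its twigs. For $0<i<k$, it follows that $A/\tau^{2i}$ restricts on $Y_i$ to a nonzero multiple of $G_{Y_i}^2$.

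Let $T$ be a twig at $Y_i$ with $i<k$. Modulo $\tau$, the function $G/\tau^i$ is single-valued and regular on $T$, hence constant. So $T$ meets $Y_i$ in one point, where $G_{Y_i}\ne0,\infty$. There $A/\tau^{2i}$ is a coordinate, so $p_a(T)=0$ by Lemma \ref{contract}.

Let $T$ be a twig at $\Sigma$. Then $A/t^2$ is regular and constant on $T$. So $T$ meets $\Sigma$ in one point, or in two points exchanged by the involution of the double cover $A_\Sigma:\Sigma\to\p^1$. Also $\varphi$ is constant on $T$ by Step 1. As the fibers of $\varphi$ are simply connected, all $G_\mu/t$ are regular and single-valued near $T$.

\medskip\noindent\textbf{Step 3: The curve $\Sigma$ has genus one.}
Normalize $\varphi(P)=0$, and suppose that $\Sigma$ has genus at least $2$. By Steps 1 and 2, $(\Sigma,P,\varphi)$ is a hyperelliptic tangential cover.

Take $Z$ as in Lemma \ref{divisors}, for a part of $\widetilde F$ containing $u(V)$, and put $\CM=u^*\CO(Z)$. It has degree zero on every component of $V$, and $\CM|_\Sigma=\varphi^*L^{\pm1}$. Write $u^*Z=\sum n_YY+Z^h$ with $Z^h$ horizontal. Then $\CM|_\Sigma$ is represented by
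\begin{equation}\label{div}
Z^h|_\Sigma+\textstyle\sum_{\text{nodes }y\text{ on }\Sigma}(n_{Y'}-n_\Sigma)\,y .
\end{equation}
If a twig meets $\Sigma$ in one point and is disjoint from $Z^h$, its node has coefficient zero in \eqref{div}, because $\CM$ has degree zero on the twig. If a twig meets $\Sigma$ in two points $y,\bar y$, then $\varphi(y)=\varphi(\bar y)=-\varphi(y)$, so both lie over $E[2]$.

Finally, suppose a component of $Z^h$ meets $\Sigma\setminus P$ or a twig at $\Sigma$. It lies in $\{A_\gamma=c_j\}$ for some $j$. As $A$ is divisible by $t^2$ there, $t^2$ divides $c_j-A_\gamma(q)$. This can hold for only one $j$, and that $j$ determines the value of $A/t^2$ at the point of intersection. All such contributions to \eqref{div} therefore lie in one fiber $\{x,\bar x\}$ of $A_\Sigma$.

Since $x+\bar x\sim2P$, the pair $(E,L)$ satisfies Definition \ref{special}(b). This is a contradiction.

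\medskip\noindent\textbf{Step 4: The twigs at $\Sigma$.}
Write $\Sigma=\BC/\Lambda'$ with $P=0$ and with $\varphi$ induced by the identity of $\BC$. The functions $G_\mu/t$ have at most a simple pole on $\Sigma$, and their periods span $H^1(\Sigma,\BC)$. So two linear combinations of them restrict, up to constants, to $z$ and $\zeta(z)$.

Suppose a twig joins two distinct points $\pm z_0$. A path in $\Sigma$ from $-z_0$ to $z_0$, closed up through the twig, maps to the loop in $E$ of class $2z_0$. So $z_0\in\Lambda'\otimes\BQ$. The functions are constant on the twig, so computing the period of the second one along this loop gives
\begin{equation}\label{hecke}
\zeta(z_0)-\zeta(-z_0)=\eta(2z_0).
\end{equation}
This is Definition \ref{special}(c), again a contradiction. Hence every twig at $\Sigma$ meets it in one point. There the first function is a coordinate, so the twig has genus zero. We conclude that $p_a(V)=1$.

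\medskip\noindent\textbf{Step 5: Embedding.}
Every section specializing into $V$ lands on a twig or on a smooth point of $\CC_0$ in some $Y_i$. In each case we have found a combination of the $A_\lambda$, divided by a power of $\tau$, which is a coordinate there. So $u$ is an immersion.

Suppose $u(p)=u(p')$ with $p\neq p'$. Retract each twig to its node. By \eqref{loop}, $G(p')-G(p)$ is divisible by $t$. So $p$ and $p'$ retract to the same $Y_i$, and to the same point if $i<k$.

If $i<k$, the two sections lie on one twig, as they are disjoint. Both $G/\tau^i$ and $A/\tau^{2i}$ are coordinates on it. Hence $A(p')-A(p)$ is a unit times $\tau^i(G(p')-G(p))$. It is therefore nonzero and divisible by $\tau t$, which contradicts \eqref{loop}.

If $i=k$, then $A(p')-A(p)$ is divisible by $t^2$, so it vanishes and $\gamma(c)=0$. Thus $c$ lifts to a loop in $\widetilde F$, and $p,p'$ retract to points $z_0$ and $\pm z_0$. If these are distinct, \eqref{loop} gives \eqref{hecke} as in Step 4, which is impossible. Otherwise $p,p'$ lie on one twig, and we can choose $c$ inside a fiber of $\varphi$. Then all $A_\lambda$ agree on $p$ and $p'$, although a combination of them is a coordinate on the twig. This contradiction completes the proof of Theorem \ref{local}. \qed

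\section{Proofs of the main results}
\subsection{Proof of Theorem \ref{main}}
Both assertions are constructible conditions on the irreducible moduli space. Suppose that one of them fails on a dense open subset.

\medskip\noindent\textbf{Step 1: A family of limits.}
Take $(X_0,\beta)$ as in \eqref{beta}, and let $h\in H^2(X_0,\BQ)$ be the dual of $\beta$. The deformations on which $\beta$ stays of Hodge type form a smooth germ of dimension $20$. Those on which $\ff$ also does so form a smooth hypersurface in it. Let $\CX\to\BD$ be a very general disc through $X_0$ in the germ, transversal to this hypersurface.

For almost all $t$, the fiber $X_t$ is a very general polarized $4$-fold with minimal class $\beta$. Here $h$ lies in the positive cone because $(h,h)>0$ and $(h,\ff)>0$. The Hodge classes in $H^4(X_t,\BQ)$ are spanned by $h^2$ and $c_2$ \cite[\S3]{OG}.

For each genus $g$, the relative space of stable maps in class $\beta$ is an analytic space. It is proper over $\BD$ by Gromov compactness, since the fibers carry a continuous family of K\"ahler forms. By assumption, for some $g$ and uncountably many $t$, it has a positive-dimensional family over $t$ of maps with smooth domain, such that either
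\begin{enumerate}
\item[(a)] $g\geqslant2$ or the maps are not embeddings, or
\item[(b)] $g=1$ and the $j$-invariant is constant.
\end{enumerate}
Condition (a) is constructible. In case (b), consider the locus where $(t,j)$ is not quasi-finite, and cut it by a level set of $j$ if its image is a surface. In either case we obtain an irreducible closed subspace $W$ surjecting onto $\BD$ with positive-dimensional fibers, whose general member is of the given type. In case (b) the image of $W$ under $(t,j)$ is a curve.

After normalization and Stein factorization, the central fiber $W_0$ is connected, and in case (b) the function $j$ is constant on it. Every point of $W_0$ is the limit of an arc whose general member is of type (a) or (b). By Theorem \ref{local} and Proposition \ref{good}(i),(iii), the limit lines of the points of $W_0$ form a countable set. The limit line varies continuously on $W_0$. So it is a fixed line $\ell$.

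\medskip\noindent\textbf{Step 2: The locus swept out.}
Let $Y\subset\pi^{-1}(\ell)$ be the union of the images of the maps in $W_0$. It is a closed analytic subset. A tail which is not contracted in a smooth fiber has $\rho\neq0$. By Lemma \ref{rankone} and Proposition \ref{good}(ii), the set $Y$ is therefore a union of sections over $\ell$ and of subsets of countably many fibers. So each component of $Y$ lies in a fiber or is covered by sections.

Let $\sigma$ be the symplectic form of $X_0$. On a variety covered by rational curves, the kernel of a holomorphic $2$-form contains the tangent directions of those curves. The kernel of $\sigma$ on the threefold $\pi^{-1}(\ell)$ is generically spanned by the Hamiltonian vector field of an equation of $\ell$, which is vertical. Hence this threefold is not covered by sections, and $\dim Y\leqslant2$. The surfaces in $Y$ are fibers or uniruled, so they are Lagrangian. It follows that both $\sigma\bar\sigma$ and $\ff^2$ vanish on $H_4(Y)$.

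\medskip\noindent\textbf{Step 3: The class of a surface.}
For small very general $t$, the curves parametrized by $W_t$ lie in a neighborhood of $Y$ which retracts onto $Y$. They move in the projective variety $X_t$, so their union contains a surface. Its class $ah^2+a'c_2$ comes from $H_4(Y)$. The Fujiki relations give
\[
\ff^2\cdot h^2=2,\qquad\ff^2\cdot c_2=30(\ff,\ff)=0,\qquad\sigma\bar\sigma\cdot c_2=30(\sigma,\bar\sigma)\neq0 .
\]
Pairing with $\ff^2$ gives $a=0$, and pairing with $\sigma\bar\sigma$ then gives $a'=0$. A surface in a projective variety has nonzero class, so we have reached a contradiction. \qed

\subsection{Proof of Corollary \ref{cor}}\label{sec:cor}
Let $Y\subset X$ be the union of the exceptional curves. Since $A_2(X)=A_2(X\setminus Y)$, we may restrict to stable maps whose image is not exceptional. This open part of $\Mbar_{1,0}(X,\beta)$ is a disjoint union of two pieces.

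The first is the scheme of smooth elliptic curves. It has the expected dimension, so it contributes $\ev_*[\CE]$.

The second is $M_{0,1}\times\Mbar_{1,1}$, where $p:M_{0,1}\to M_{0,0}$ is the universal curve over the space of embedded smooth rational curves. The node cannot be smoothed, even infinitesimally, because the rational curve is immersed. The excess obstruction bundle is $\mathbb{E}^\vee\otimes N$, where $\mathbb{E}$ is the Hodge bundle and $N$ is the normal bundle of the rational curve at the marking; see \cite[\S2.1]{NO} and the genus one computation in \cite{COT}. Integrating its Euler class over $\Mbar_{1,1}$ gives
\[
-\tfrac1{24}c_2(N)=-\tfrac1{24}\big(\ev^*c_2(X)+\psi^2\big).
\]
We have $p_*\psi^2=0$ because $p$ is a smooth $\p^1$-fibration. Markings on the contracted component push forward to zero. So the second piece contributes
\[
-\tfrac1{24}\ev_{1*}\big(\ev_2^*c_2(X)\cap[\Mbar_{0,2}(X,\beta)]^{\vir}\big),
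\]
which cancels the correction term in the definition of $n_{1,\beta}$. \qed

\end{document}
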